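\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\def\R{{\mathbf{R}}}
\def\C{{\mathbf{C}}}
\def\Z{{\mathbf{Z}}}
\def\dist{{\mathrm{dist}\,}}
\def\eop{\hfill$\Box$\vspace{.1in}}
\title{Sharp estimates for the oscillation of functions with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

By a theorem of Sturm and Hurwitz, a non-zero real $2\pi$-periodic function
with no harmonics of order less than $m$ changes sign at least $2m$ times per
period. For a real function $f$ whose Fourier transform vanishes on $(-a,a)$,
the corresponding assertion is
\begin{equation}\label{logan}
\liminf_{r\to\infty}\frac{s(r,f)}{r}\geq\frac{a}{\pi}.
\end{equation}
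Here $s(r,f)$ is the number of sign changes on $(0,r)$: the least degree of a
real polynomial $P\neq0$ such that $Pf\geq0$ a.e. on $(0,r)$, or $\infty$ if
there is no such polynomial. Eremenko and Novikov \cite{EN} proved
(\ref{logan}) under a restriction on the growth of $f$, and showed that it can
fail otherwise. We extend their theorem to the whole class on which Carleman's
Fourier transform is defined, and find the exact lower bound for $s(r,f)$ in
the range where (\ref{logan}) fails. For functions of moderate growth we find
the size of the remainder in (\ref{logan}).

The class in question consists of the locally integrable functions with
\begin{equation}\label{exp}
\int|f(x)|e^{-\lambda|x|}dx<\infty\quad\mbox{for every}\quad\lambda>0.
\end{equation}
Such a function has a {\em spectral gap} $(-a,a)$, $a>0$, if the formulas
$$F(\zeta)=\int_{-\infty}^0f(t)e^{-it\zeta}dt,\ \ \Im\zeta>0,\qquad
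F(\zeta)=-\int_0^\infty f(t)e^{-it\zeta}dt,\ \ \Im\zeta<0,$$
define one function $F$ which is analytic across $(-a,a)$. Growth will be
measured by the condition
\begin{equation}\label{growth}
\int|f(x)|e^{-\omega(x)}dx<\infty
\end{equation}
and by the quantity
$$\Omega(r)=\int_{-r}^r\frac{\omega(x)}{1+x^2}\,dx .$$
As in \cite{EN}, a function $\omega\geq1$ is a {\em Beurling--Malliavin
weight} (BMW) if $\Omega$ is bounded and either $\omega$ is uniformly
continuous or $e^\omega$ extends to an entire function of exponential type.
The main theorem of \cite{EN} states that (\ref{logan}) holds for every real
$f\neq0$ which has a spectral gap $(-a,a)$ and satisfies (\ref{growth}) with a
BMW.
\vspace{.1in}

\noindent
{\bf Definition 1}. {\em A concave weight is an even function $\omega\geq0$
which is non-decreasing and concave on $[0,\infty)$ and satisfies
$\omega(x)=o(x)$, $x\to\infty$. A weight is admissible if it is a concave
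weight, or the sum of a concave weight and a BMW.}
\vspace{.1in}

Every $f$ with property (\ref{exp}) satisfies (\ref{growth}) with some concave
weight. Indeed, choose $C_n\geq0$ such that
$\int|f|e^{-|x|/n-C_n}dx\leq2^{-n}$, and put $\omega(x)=\inf_n(|x|/n+C_n)$.
For an admissible weight $\Omega$ may be unbounded, but always
$\Omega(r)=o(\log r)$.

\begin{theorem}\label{t1}
Let $f\neq0$ be a real function which has a spectral gap $(-a,a)$ and satisfies
$(\ref{growth})$ with an admissible weight. For $0<a'<a$ let
$E(a')=\{r\geq1: s(r,f)<a'r/\pi\}$. Then
\begin{equation}\label{main1}
\int_{E(a')\cap[1,R]}\frac{dr}{1+s(r,f)}=O(1+\Omega(R)),\quad R\to\infty.
\end{equation}
\end{theorem}

In particular, the logarithmic measure $\int dr/r$ of $E(a')\cap[1,R]$ is
$O(1+\Omega(R))$. The theorem of Eremenko and Novikov follows when $\Omega$ is
bounded: if $a'<a''<a$ and $r\in E(a')$ is large, then
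$[ra'/a'',r]\subset E(a'')$, so $E(a')$ must be bounded. In the remaining case
we have the following estimate, with no exceptional set.

\begin{theorem}\label{t2}
If, under the conditions of Theorem~\ref{t1}, $\Omega$ is unbounded, then
\begin{equation}\label{main2}
\liminf_{r\to\infty}\frac{s(r,f)\,\Omega(r)}{r}\geq\frac{a^2}{2}.
\end{equation}
\end{theorem}

The constant is best possible, for each concave weight separately:

\begin{example}\label{e1}
For every $a>0$ and every concave weight with unbounded $\Omega$, there is a
real function $f\neq0$ satisfying $(\ref{growth})$, with a spectral gap
$(-a,a)$, for which equality holds in $(\ref{main2})$.
\end{example}

For instance, if $\omega(x)\sim|x|/\log|x|$, the exact asymptotic lower bound
for $s(r,f)$ is $a^2r/(4\log\log r)$. The functions of Example~\ref{e1} have
$\liminf s(r,f)/r=0$. They also show that $O$ cannot be replaced by $o$ in
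(\ref{main1}): integrate over $[R/2,R]$, with $R$ in a sequence realizing the
lower limit. Discarding the weight, we obtain

\begin{corollary}\label{cor}
Let $f\neq0$ be any real function satisfying $(\ref{exp})$, with a spectral gap
$(-a,a)$. Then $(\ref{logan})$ holds as $r\to\infty$ outside a set of zero
logarithmic density, and
\begin{equation}\label{rlog}
\lim_{r\to\infty}\frac{s(r,f)\log r}{r}=\infty.
\end{equation}
\end{corollary}

No rate of divergence can be asserted in (\ref{rlog}). This follows from
Example~\ref{e1}, since $\Omega(r)\geq2r^{-1}\omega(r)\log r$ for concave
weights, and $\omega(r)/r$ can tend to zero arbitrarily slowly.

Our last theorem sharpens (\ref{logan}) in the classical setting. It applies to
all integrable and all bounded functions.

\begin{theorem}\label{t3}
Let $f\neq0$ be a real function which has a spectral gap $(-a,a)$ and satisfies
$(\ref{growth})$ with $\omega(x)=|x|^\alpha$, $0<\alpha<1$. Suppose that
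$r_{j+1}\geq2r_j>0$, $d_j\geq0$, and
\begin{equation}\label{deficit}
s(r_j,f)\leq(1-d_j)\frac{ar_j}{\pi}\quad\mbox{for all large}\quad j.
\end{equation}
Then
$$\limsup_{k\to\infty}\;k\sum_{j\geq k}d_j^2\leq 52^2 .$$
\end{theorem}

Apart from the value of the absolute constant, this is a complete description
of the possible deficits $d_j$:

\begin{example}\label{e2}
Let $a>0$, $r_{j+1}\geq2r_j>0$, $d_j\geq0$ and
$\limsup_{k\to\infty}k\sum_{j\geq k}d_j^2<16^{-2}$. Then there is a real
function $f\neq0$ in $L^1(\R)$, with a spectral gap $(-a,a)$, which satisfies
$(\ref{deficit})$.
\end{example}

We do not know the best constant in Theorem~\ref{t3}, nor whether
Theorem~\ref{t1} holds for all uniformly continuous weights $\omega(x)=o(x)$.

Section 2 compares these results with earlier ones. In section 3 we replace $f$
by an analytic function in a half-disc, and in section 4 we prove the
inequality on which all three theorems depend. The theorems are derived in
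sections 5 and 6. The examples are constructed in sections 7 and 8, which can
be read separately.

\section{History and related results}

Logan \cite{Logan} conjectured (\ref{logan}) and proved it for bounded
functions with bounded spectrum. Earlier, Levin \cite[Appendix II]{Levin} had
estimated, for finite measures, the average $\int_0^r n(t)\,dt/t$ of the number
$n(t)$ of sign changes on $(-t,t)$. Further averaged estimates are due to
Ostrovskii and Ulanovskii; see the survey in \cite[section 2]{EN}.

The work closest to ours is \cite{EN} and its final version \cite{EN2}. Besides
the theorem quoted above, \cite{EN2} shows that the growth restriction cannot
be relaxed in (\ref{logan}) for sufficiently regular weights, and gives a bound
for an averaged lower density when the growth is faster. So the failure of
(\ref{logan}) for quasianalytic weights is known. What Theorems \ref{t1} and
\ref{t2} add is a sharp description of this failure, in terms of $s(r,f)$
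itself.

For finite measures, the strongest refinement of (\ref{logan}) known to us is
due to Mitkovski and Poltoratski \cite[Thm.~6.1]{MP}: {\em a non-zero real
measure with a spectral gap $(-a,a)$ changes sign between any two consecutive
points of some $a/\pi$-uniform sequence.} Such a sequence satisfies an energy
condition and has $(a/\pi+o(1))|I_n|$ points in the intervals $I_n$ of a
partition of $\R$ with $|I_n|\to\infty$ and
$\sum|I_n|^2(1+\dist(0,I_n))^{-2}<\infty$. Their conclusion implies
(\ref{logan}), so it does not extend to the setting of Theorem~\ref{t2}. It is
also compatible with the deficits $d_j=j^{-2/3}$ at $r_j=2^j$, which
Theorem~\ref{t3} excludes. On the other hand, our theorems do not recover their
information on the local distribution of sign changes.

We use several known ideas. Writing $f$ as the real part of an analytic
function and following its argument is the approach of \cite{EN}, which goes
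back to P\'olya and Szeg\H{o}; the use of a multiplier is also from \cite{EN}.
In place of the heat equation we smooth by integration and Rolle's theorem, as
Katriel \cite{Katriel} does in the periodic case. In place of Kolmogorov's
inequality we prove Proposition~\ref{key}, whose kernel comes from the mixed
boundary value problem of Keldysh and Sedov \cite{KS}. The end of section 6 is
a discrete form of the Riccati argument of non-oscillation theory
\cite{Hille}. Finally, producing measures with a spectral gap from the residues
of a meromorphic function, and prescribing the argument of such a function up
to a bounded error, are standard devices in the theory of Krein and de Branges;
see \cite{MakP,MP}.

\section{Application of Rolle's theorem}

In sections 3--6 we assume that $s(r,f)$ is finite for all $r$, since otherwise
there is nothing to prove. We write $z=x+iy$ and
$D(L)=\{z:|z|\leq L,\ y\geq0\}$.

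It is enough to prove Theorems \ref{t1} and \ref{t2} for concave weights.
Indeed, let $\omega=\omega_0+\omega_1$, where $\omega_0$ is a BMW and
$\omega_1$ is concave. The theorem of Beurling and Malliavin \cite{BM}, in the
form stated in \cite[section 3]{EN}, gives for each $\eta\in(0,a)$ an entire
function $m\not\equiv0$ of exponential type at most $\eta$ such that
$me^{\omega_0}$ is non-negative and bounded on $\R$. By \cite[Lemma 3]{EN},
multiplication by such a function turns a spectral gap $(-a,a)$ into a spectral
gap $(-a+\eta,a-\eta)$. The product $mf$ has the same sign changes as $f$ and
satisfies (\ref{growth}) with the weight $\omega_1$. Passing to $\omega_1$
changes $\Omega$ by $O(1)$, and $\eta$ is arbitrarily small.

\begin{lemma}\label{l1}
Let $f\neq0$ be real, have a spectral gap $(-a,a)$, and satisfy
$(\ref{growth})$ with a concave weight. Then there is a function
$h\not\equiv0$, analytic for $y>0$ and of class $C^1$ for $y\geq0$, such that
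$(2\Re h)'''=f$ on $\R$ in the sense of distributions, and
\begin{equation}\label{hbound}
|h(z)|\leq C_b\,e^{\omega(|z|)-by},\quad y\geq0,
\end{equation}
for every $b\in(0,a)$. If $\omega(x)=|x|^\alpha$, then $(\ref{hbound})$ also
holds for $b=a$, with $\omega$ replaced by a constant multiple of $\omega$.
\end{lemma}

{\em Proof}. Let $0<\eta\leq1$. Inserting the definition of $F$ and computing
the residue at $0$, we find that
\begin{equation}\label{inv}
\frac12\int_0^x(x-t)^2f(t)dt=\frac{1}{2\pi i}
\left(\int_{\R-i\eta}-\int_{\R+i\eta}\right)
F(\zeta)e^{ix\zeta}\frac{d\zeta}{\zeta^3}.
\end{equation}
Let $\gamma$ be the positively oriented boundary of the half-strip
$\Re\zeta>b$, $|\Im\zeta|<\eta$, and put
$$h(z)=\frac{1}{2\pi i}\int_\gamma F(\zeta)e^{iz\zeta}\frac{d\zeta}{\zeta^3},
\quad y\geq0.$$
As $F$ is bounded for $|\Im\zeta|\geq\eta$, this function has the stated
smoothness, and by Cauchy's theorem it does not depend on $b$ or $\eta$. Cut
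the strip in (\ref{inv}) along $\Re\zeta=\pm b$. The right part contributes
$h(x)$. The left part contributes $\overline{h(x)}$, because
$F(-\overline\zeta)=\overline{F(\zeta)}$. The middle part contributes a
polynomial of degree at most two. Thus $(2\Re h)'''=f$.

Put $\omega^*(\eta)=\sup_{t\geq0}(\omega(t)-\eta t)\geq0$. By (\ref{growth}),
$|F|\leq Ce^{\omega^*(\eta)}$ on the horizontal sides of $\gamma$, and $F$ is
bounded on $[b-i,b+i]$. Therefore
$$|h(z)|\leq C_b\exp(\omega^*(\eta)+\eta|x|-by),\quad0<\eta\leq1.$$
By concavity, the infimum of $\omega^*(\eta)+\eta|x|$ over these $\eta$ equals
$\omega(x)$ when $|x|$ is large. This gives (\ref{hbound}).

If $\omega(x)=|x|^\alpha$, the function
$h(z)\exp(-ibz-(-iz)^\alpha/\cos(\pi\alpha/2))$ is bounded in the upper
half-plane, and its modulus on $\R$ does not depend on $b$. Apply the maximum
principle and let $b\to a$.
\eop

From now on we use the notation
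$$\sigma(r)=\pi\bigl(s(r+1,f)+6\bigr).$$

\begin{lemma}\label{l2}
Let $h$ be as in Lemma~\ref{l1}, and let $(\ref{hbound})$ hold for some
$b\in(0,a]$ and some concave weight. Then for every $N\geq2$ there is a
function $g$, analytic in a neighborhood of $D(N)$ and without zeros on
$[-N,N]$, such that $g(0)=1$,
\begin{equation}\label{gbound}
|g'|\leq C_0\ \mbox{ on }D(1),\qquad
|g(z)|\leq C_0e^{\omega(|z|)}\ \mbox{ on }D(N),
\end{equation}
where $C_0\geq1$ is independent of $N$, and
\begin{equation}\label{garg}
\arg g(x)\leq\sigma(r)-bx\quad\mbox{for}\quad0\leq x\leq r\leq N.
\end{equation}
Here $\arg g$ is the continuous branch with $\arg g(0)=0$.
\end{lemma}

{\em Proof}. Since $h$ cannot vanish on an interval, we can fix $x_0\in[0,1]$
with $h(x_0)\neq0$. Let $v=\Re h$ on $\R$. Suppose that $v$ takes values of
alternating signs at $n$ points of $(0,r+1)$. By the mean value theorem $v''$
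does so at $n-2$ points. Then the integrals of $f$ over $n-3$ consecutive
intervals alternate in sign, so $n\leq s(r+1,f)+4$.

Let $P\neq0$ be a real polynomial of least degree with $Pv\geq0$ on $[0,N+1]$.
By minimality, its zeros are simple and lie in $(0,N+1)$, and $v$ does not
vanish identically between two consecutive zeros or between $0$ and the first
one. So $P$ has at most $s(r+1,f)+4$ zeros on $[0,r+1]$, for each $r\leq N$.

Put $h_1=h+\epsilon P+i\epsilon'$, where $\epsilon,\epsilon'>0$. On $[0,N+1]$
the real part of $h_1$ can vanish only at the zeros of $P$. Avoiding finitely
many values of $\epsilon'$, we ensure that $h_1$ has no zeros on this interval.
Between consecutive zeros of $P$ the values of $h_1$ stay in the right or in
the left half-plane. Hence the increment of $\arg h_1$ over any subinterval of
$[0,r+1]$ is at most $\pi(s(r+1,f)+5)$. Now set
$$g(z)=e^{-ibz}\,\frac{h_1(x_0+i\delta+z)}{h_1(x_0+i\delta)}.$$
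For small $\delta>0$ we have (\ref{garg}) by uniform continuity, and for all
but countably many $\delta$ there are no zeros on $[-N,N]$. As
$\epsilon,\epsilon',\delta\to0$, the function $g$ tends in $C^1(D(N))$ to
$e^{-ibz}h(x_0+z)/h(x_0)$, which does not depend on $N$. So (\ref{gbound})
follows from (\ref{hbound}).
\eop

{\em Remark}. Lemmas \ref{l1} and \ref{l2} are the only places where $f$ enters
the proofs for concave weights. They remain valid for real measures in place of
$f\,dx$, and hence so do the three theorems.
\vspace{.1in}

For real $t$ we put $u(t)=\log^-|g(t)|=\max(0,-\log|g(t)|)$.

\begin{lemma}\label{l3}
The function $g$ of Lemma~\ref{l2} satisfies
$$\int_0^N\left(1-\frac{t^2}{N^2}\right)\frac{u(t)\,dt}{t\max(1,t)}
\leq\Omega(N)+C,$$
with $C$ independent of $N$.
\end{lemma}

{\em Proof}. Let $\lambda=1/(2C_0)$. By (\ref{gbound}),
$|\log g(z)|\leq2C_0|z|$ on $D(\lambda)$, so the integral over $(0,\lambda)$ is
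bounded. Carleman's formula \cite[Ch.~V]{Levin}, with the non-negative sum over
the zeros omitted, gives
$$\int_\lambda^N\left(\frac1{t^2}-\frac1{N^2}\right)\log|g(t)g(-t)|\,dt
+\frac2N\int_0^\pi\log|g(Ne^{i\theta})|\sin\theta\,d\theta\geq-C,$$
where $C$ depends only on $\lambda$ and on the maximum of $|\log g|$ on
$D(\lambda)$. By (\ref{gbound}), the second term is bounded above, and
$\log^+|g(\pm t)|$ contribute at most $\Omega(N)+C$ to the first.
\eop

\section{An inequality for the argument}

The next result says that the argument of $g$ can decrease on $[0,r]$ only at
the price of $|g|$ being small there.

\begin{proposition}\label{key}
Let $g$ be analytic in a neighborhood of $D(L)$, without zeros on $[-L,L]$, and
let $g(0)=1$ and $u=\log^-|g|$. Suppose that $0<r<L/3$ and
$$\log|g(z)|\leq c|z|^\alpha\ \mbox{ on }D(L),\qquad
\arg g(x)\leq\sigma-bx\ \mbox{ on }[0,r],$$
where $b,c,\sigma>0$ and $1/2<\alpha<1$. Put
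$$B=\left(1-\frac{6r^2}{L^2}\right)\left(b+\frac1\pi\int_r^L
\left(\frac1{t^2}-\frac1{L^2}\right)u(t)\,dt\right).$$
Then, with $C_\alpha$ depending only on $\alpha$,
\begin{equation}\label{abel}
B-\frac{\sigma}{\sqrt{\rho r}}\leq
\frac1\pi\int_0^\rho\frac{u(t)\,dt}{t\sqrt{(\rho-t)(r-t)}}
+\frac{C_\alpha c\,r^{\alpha-1/2}}{\sqrt{r-\rho}},\quad0<\rho<r.
\end{equation}
\end{proposition}

{\em Proof}. By continuity in $L$ we may assume that $g$ has no zeros on the
boundary of $D(L)$. The function $w(z)=z/(1+z^2/L^2)$ maps the interior of
$D(L)$ conformally onto the upper half-plane. Put $G=g\circ w^{-1}$,
$\rho'=w(\rho)$ and $r'=w(r)$. As $|z|\leq2|w(z)|$, and $w(x)\leq x$ for
$x\geq0$, we have
$$\log|G(t)|\leq2c|t|^\alpha\ \mbox{ on }\R,\qquad
\arg G(t)\leq\sigma-bt\ \mbox{ on }[0,r'].$$
Divide $G$ by the finite Blaschke product which has the same zeros and equals
$1$ at the origin. This does not change $|G|$ on $\R$ and does not increase
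$\arg G$ on the positive ray. So we may assume that $\log G$ is bounded and
analytic in the upper half-plane, continuous up to the boundary, and $O(|t|)$
at $0$.

Let $S(z)=\sqrt{(z-\rho')(z-r')}$, with $S(z)\sim z$ at infinity. Its boundary
values are $-|S|$, $i|S|$ and $|S|$ on $(-\infty,\rho')$, $(\rho',r')$ and
$(r',\infty)$, respectively. By Cauchy's theorem the integral of
$\log G(t)/(tS(t))$ over $\R$ is zero. Taking the real part, we obtain
\begin{equation}\label{ident}
0=\int_{\rho'}^{r'}\frac{\arg G}{t|S|}dt
+\int_{r'}^\infty\frac{\log|G|}{t|S|}dt
+\int_{-\infty}^0\frac{\log|G|}{|t||S|}dt
-\int_0^{\rho'}\frac{\log|G|}{t|S|}dt.
\end{equation}
The integrals of $1/|S|$ and $1/(t|S|)$ over $(\rho',r')$ are $\pi$ and
$\pi/\sqrt{\rho'r'}$, so the first term is at most
$\pi(\sigma/\sqrt{\rho'r'}-b)$. Outside $[0,r']$ we have
$|S(t)|^2\geq(1-\rho'/r')\,|t|\,|t-r'|$. Hence the contribution of $\log^+|G|$
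to the second and third terms is at most
$$\frac{2c}{\sqrt{1-\rho'/r'}}\int_{\R\setminus[0,r']}
\frac{|t|^{\alpha-3/2}}{\sqrt{|t-r'|}}\,dt
=\frac{C_\alpha c\,(r')^{\alpha-1/2}}{\sqrt{r'-\rho'}}.$$
As $|S(t)|\leq t$ for $t>r'$, and $w'(x)/w(x)^2=x^{-2}-L^{-2}$, the
contribution of $-\log^-|G|$ to the second term is at most $-\pi T$, where
$$T=\frac1\pi\int_r^L(t^{-2}-L^{-2})\,u(t)\,dt.$$
Thus (\ref{ident}) gives
$$b+T-\frac{\sigma}{\sqrt{\rho'r'}}\leq\frac1\pi\int_0^{\rho'}
\frac{\log^-|G(t)|\,dt}{t\sqrt{(\rho'-t)(r'-t)}}
+\frac{C_\alpha c\,(r')^{\alpha-1/2}}{\sqrt{r'-\rho'}}.$$
On $[0,r]$ we have $q\leq w'\leq1$, where $q=1-3r^2/L^2\geq2/3$. Therefore
$\sqrt{\rho'r'}\geq q\sqrt{\rho r}$ and $r'-\rho'\geq q(r-\rho)$, and the last
integral is at most $q^{-2}$ times the integral in (\ref{abel}). It remains to
multiply by $q^2$ and to use $q^2\geq1-6r^2/L^2$.
\eop

\section{Theorems 1 and 2}

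Let $\omega$ be concave. Fix $b\in(0,a)$ and $M>3$, and put
$B_0=(1-6M^{-2})b$. This number can be made arbitrarily close to $a$. Given a
large $R$, take the function $g$ of Lemma~\ref{l2} with $N=MR$. The constants
and error terms below do not depend on $R$. Put
$$d\nu(t)=\frac{u(t)\,dt}{t\max(1,t)},\quad0<t<R.$$
Since $\Omega(MR)-\Omega(R)\leq2R^{-1}\omega(R)\log M$, Lemma~\ref{l3} bounds
the total mass of $\nu$:
\begin{equation}\label{mass}
\|\nu\|\leq\frac{\Omega(R)}{1-M^{-2}}+C.
\end{equation}

For $1\leq r\leq R$ we apply Proposition~\ref{key} with $L=Mr$, $\alpha=3/4$
and $\sigma=\sigma(r)+a\sqrt r$. Then $B\geq B_0$, and by (\ref{gbound}) we can
take
$$c=C+\sup_{1\leq t\leq Mr}\omega(t)t^{-3/4}=o(r^{1/4}).$$
Define
$$\kappa=\kappa(r)=\frac{\sigma(r)+a\sqrt r}{B_0r},\qquad
\rho_0=\rho_0(r)=\kappa^2r.$$
The term $a\sqrt r$ ensures that $\rho_0\geq1$.

Suppose that $\kappa\leq\tau<1$, and put $\rho_1=\rho_0/\tau^2\leq r$. We
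replace $B$ by $B_0$ in (\ref{abel}), multiply by $\sqrt r\,\rho^{-3/2}$, and
integrate over $\rho_0<\rho<\rho_1$. The left side becomes
$B_0(1-\tau)^2/\kappa$. The last term gives at most
$2C_\alpha cr^{-1/4}/\kappa$. A primitive of $\rho^{-3/2}(\rho-t)^{-1/2}$ with
respect to $\rho$ is $2t^{-1}\sqrt{1-t/\rho}$, so the remaining term gives
$$\frac2\pi\int_0^{\rho_1}
\frac{\sqrt{1-t/\rho_1}-\sqrt{(1-t/\rho_0)^+}}{\sqrt{1-t/r}}\;
\frac{u(t)}{t^2}\,dt.$$
The first fraction in the integrand is at most
$1-\sqrt{(1-t/\rho_0)^+}\leq\min(1,t/\rho_0)$. We conclude that
\begin{equation}\label{star}
\frac{B_0(1-\tau)^2-\epsilon(r)}{\kappa(r)}\leq
\frac2\pi\int_0^{\rho_0/\tau^2}\frac{\max(1,t)}{\max(\rho_0,t)}\,d\nu(t),
\end{equation}
where $\epsilon(r)\geq0$ tends to $0$ as $r\to\infty$.
\vspace{.1in}

{\em Proof of Theorem \ref{t2}}. If $\kappa(R)<1$, take $r=R$ and $\tau=\kappa$
in (\ref{star}). Using $(1-\kappa)^2\geq1-2\kappa$ and (\ref{mass}), we get
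\begin{equation}\label{point}
\frac{B_0-\epsilon(R)}{\kappa(R)}\leq\frac{2\,\Omega(R)}{\pi(1-M^{-2})}+C.
\end{equation}
This is trivially true also when $\kappa(R)\geq1$. It follows that
$1/\kappa(R)=o(\log R)$. So the term $a\sqrt r$ is negligible, and, whether or
not $\Omega$ is bounded,
\begin{equation}\label{equiv}
\kappa(r)\sim\frac{\pi s(r+1,f)}{B_0r},\quad r\to\infty.
\end{equation}
If $\Omega$ is unbounded, (\ref{point}) and (\ref{equiv}) show that the lower
limit in (\ref{main2}) is at least $B_0^2(1-M^{-2})/2$. Let $b\to a$ and
$M\to\infty$.
\eop

{\em Proof of Theorem \ref{t1}}. Choose $b$ and $M$ so that $B_0>a'$, and fix
$\tau\in(a'/B_0,1)$. By (\ref{equiv}) there is $r_0\geq1$ such that
$\kappa(r)\leq\tau$ and $\epsilon(r)\leq B_0(1-\tau)^2/2$ on the set
$$X=\{r\in[r_0,R]:\ r+1\in E(a')\}.$$
We split $X$ into the sets $X_k=\{r\in X:2^k\leq\rho_0(r)<2^{k+1}\}$, $k\geq0$,
and put
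$$\nu_k=2^{-k}\int_0^{2^{k+1}/\tau^2}\max(1,t)\,d\nu(t).$$
Summing a geometric series under the integral, we get
$\sum_k\nu_k\leq4\tau^{-2}\|\nu\|$.

For $r\in X_k$, inequality (\ref{star}) gives
$\sqrt{r/\rho_0}=1/\kappa\leq C\nu_k$, so $r\leq2^{k+1}C^2\nu_k^2$. Therefore
$$\int_{X_k}\frac{dr}{r\kappa(r)}=\int_{X_k}\frac{dr}{\sqrt{r\rho_0(r)}}
\leq\int_0^{2^{k+1}C^2\nu_k^2}\frac{dr}{\sqrt{2^kr}}=2\sqrt2\,C\nu_k.$$
Adding these inequalities and using (\ref{mass}) and (\ref{equiv}), we obtain
(\ref{main1}).
\eop

{\em Proof of Corollary \ref{cor}}. Choose a concave weight for $f$. Relation
(\ref{rlog}) follows from (\ref{point}) and (\ref{equiv}). Let $a_n$ increase
to $a$. By Theorem~\ref{t1} there are $R_n$, increasing to $\infty$, such that
the logarithmic measure of $E(a_n)\cap[1,R]$ is at most $n^{-1}\log R$ for
$R\geq R_n$. The sets $E(a_n)$ increase with $n$, so
$\bigcup_n\bigl(E(a_n)\cap[R_n,R_{n+1})\bigr)$ has zero logarithmic density.
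Outside this set (\ref{logan}) holds.
\eop

\section{Functions of moderate growth}

Here we prove Theorem~\ref{t3}, using the integral in the definition of $B$,
which was discarded in section 5.

We may assume that $\alpha>1/2$. Put $x_j=r_j-1$, so that $x_{j+1}\geq2x_j$. We
consider only indices so large that $x_j>3$ and (\ref{deficit}) holds; then
$d_j\leq1$. Fix a large $n$ and apply Lemma~\ref{l2} with $b=a$ and $N=x_n^2$,
as the last statement of Lemma~\ref{l1} permits. No constant below depends on
$n$. Let $\mu$ be the measure on $(0,N)$ with density
$(\pi a)^{-1}(t^{-2}-N^{-2})u(t)$, and put
$$T_j=\mu((x_j,\infty)),\quad m_j=\int_0^{x_j}\frac{t}{x_j}\,d\mu,\quad
\Phi_j=T_j+m_j=\int\min\left(1,\frac{t}{x_j}\right)d\mu.$$
Lemma~\ref{l3} and the inequality $x_{j+1}\geq2x_j$ give
\begin{equation}\label{Phi}
\Phi_j\leq C,\qquad\Phi_j-\Phi_{j+1}\geq m_j/2.
\end{equation}

For $j\leq n$ we apply Proposition~\ref{key} with $L=N$, $r=x_j$ and
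$\sigma=\sigma(r)\leq a(1-d_j)r+C$. By (\ref{gbound}), $c$ is a constant, and
$B\geq a(1+T_j)-C/r$. For $r/2\leq\rho<r$ we have
$\sqrt{r/\rho}\leq1+(1-\rho/r)$. Dividing (\ref{abel}) by $a$ and absorbing the
errors $O(1/r)$ in the last term, we get for these $\rho$
$$T_j+d_j-\left(1-\frac\rho r\right)\leq
\frac1{\pi a}\int_0^\rho\frac{u(t)\,dt}{t\sqrt{(\rho-t)(r-t)}}
+\frac{Cr^{\alpha-1/2}}{\sqrt{r-\rho}}.$$
Write $\langle x\rangle=\min(x,1/2)$, and integrate with respect to $d\rho/r$
over the interval $0<1-\rho/r<\langle T_j+d_j\rangle$. On the right side we may
extend the integration to $0<\rho<r$. The result is
$$\frac12\langle T_j+d_j\rangle^2\leq
\frac{2}{\pi ar}\int_0^r\frac{u(t)}{t}dt+Cr^{\alpha-1}\leq3m_j+Cq^j,
\quad q=2^{\alpha-1}<1.$$
Since
$\langle\Phi_j+d_j\rangle^2\leq2\langle T_j+d_j\rangle^2+2\langle m_j\rangle^2$
and $2\langle m_j\rangle^2\leq m_j$, it follows from (\ref{Phi}) that
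$$\langle\Phi_j+d_j\rangle^2\leq26(\Phi_j-\Phi_{j+1})+C_1q^j.$$
Put $\Psi_j=\Phi_j+C_2q^j$, where $52(1-q)C_2=2C_1+1$, and choose a large $j_0$
with $2C_2^2q^{j_0}\leq1$. Then
\begin{equation}\label{ricc}
\langle\Psi_j+d_j\rangle^2\leq2\langle\Phi_j+d_j\rangle^2+2C_2^2q^{2j}
\leq52(\Psi_j-\Psi_{j+1}),\quad j_0\leq j\leq n.
\end{equation}

The numbers $\Psi_j$ are positive, decreasing, and bounded by a constant. As
long as $\Psi_j>1/2$, each step decreases them by at least $1/208$. So
$\Psi_j\leq1/2$ for $j_1\leq j\leq n$, where $j_1\geq j_0$ does not depend on
$n$. For these $j$, (\ref{ricc}) gives $1/\Psi_{j+1}-1/\Psi_j\geq1/52$. Hence
$\Psi_k\leq52/(k-j_1)$ for $j_1<k\leq n$. Summing (\ref{ricc}), we obtain
$$\sum_{j=k}^n\langle d_j\rangle^2\leq52\,\Psi_k\leq\frac{52^2}{k-j_1}.$$
Let $n\to\infty$. Then we see that $d_j\to0$, so $\langle d_j\rangle=d_j$ for
large $j$, and Theorem~\ref{t3} follows.
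\eop

\section{Functions with a prescribed argument}

Both examples come from the following partial converse to section 3.

\begin{lemma}\label{l4}
Let $\omega$ be a concave weight. Let $\phi$ be analytic for $y>0$ and
continuous for $y\geq0$, with $\phi(0)=0$. Suppose that

\noindent
a) $\theta(x)=\Re\phi(x)$ is strictly increasing on $\R$, and
$\theta(x)=O(x^2)$ at infinity,

\noindent
b) $\Im\phi(z)\geq ay-\epsilon|z|-C_\epsilon$ for $y\geq0$, for every
$\epsilon>0$, and

\noindent
c) $\Im\phi(x)\geq-\omega(x)$ on $\R$.

\noindent
Then there is a real function $f\neq0$ satisfying $(\ref{growth})$, with a
spectral gap $(-a,a)$, such that $s(r,f)\leq\theta(r)/\pi+1/2$ for all $r>0$.
\end{lemma}

{\em Proof}. Let $n(x)$ be the integer nearest to $\theta(x)/\pi$. It is
locally constant outside the discrete set
$\Lambda_0=\theta^{-1}(\pi/2+\pi\Z)$, which does not contain $0$ and has
$O(r^2)$ points in $[-r,r]$. Let $W$ be a zero-free analytic function in the
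upper half-plane whose argument is the Poisson integral of $\pi n-\theta$. Then
$\Re W\geq0$, so $|W(z)|\leq C(1+|z|^2)/y$ by the Herglotz representation.

The argument of $H_0=e^{i\phi}W$ has the boundary values $\pi n(x)$ on
$\R\setminus\Lambda_0$. By reflection, $H_0$ extends to a zero-free analytic
function in $\C\setminus\Lambda_0$, real on the real line. By b),
$|H_0(z)|\leq C_\epsilon e^{\epsilon|z|-a|y|}/|y|$. The function $|H_0|^{1/2}$
is subharmonic, and the mean of $|y|^{-1/2}$ over any disc of radius $\delta$
is at most $C\delta^{-1/2}$. Hence
\begin{equation}\label{H}
|H_0(z)|\leq\frac{C_\epsilon e^{\epsilon|z|-a|y|}}{\min(1,\dist(z,\Lambda_0))}
\quad\mbox{for every}\quad\epsilon>0.
\end{equation}
In particular, the singularities of $H_0$ are at most simple poles.

Let $Q$ be a real polynomial of degree $6$ with simple negative zeros outside
$\Lambda_0$. Put $H=H_0/Q$, and let $\Lambda$ be the set of its poles; it
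contains the zeros of $Q$. The residues
$c_\lambda=\lim_{y\to0+}iyH(\lambda+iy)$ are real. By c) and the bound for $W$,
$|c_\lambda|\leq C(1+|\lambda|)^{-4}e^{\omega(\lambda)}$, so
$\sum|c_\lambda|e^{-\omega(\lambda)}<\infty$.

By (\ref{H}), the function
$$I(\zeta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}H(z)e^{-iz\zeta}dz$$
is analytic in the strip $|\Re\zeta|<a$. Move the line of integration to the
left if $\Im\zeta>0$, and to the right if $\Im\zeta<0$, through lines
$\Re z=x_k$ with $|x_k|\to\infty$ and $\dist(x_k,\Lambda_0)\geq x_k^{-2}$. The
integrals over these lines tend to zero by (\ref{H}). So in the upper and lower
halves of the strip we have, respectively,
\begin{equation}\label{res}
I(\zeta)=\sum_{\lambda<0}c_\lambda e^{-i\lambda\zeta}\quad\mbox{and}\quad
I(\zeta)=-\sum_{\lambda>0}c_\lambda e^{-i\lambda\zeta}.
\end{equation}

Now put $f(x)=\sum_{\lambda<x}c_\lambda e^{\lambda-x}$. As $\omega$ is
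subadditive,
$$\int|f|e^{-\omega}dx\leq\sum|c_\lambda|e^{-\omega(\lambda)}
\int_0^\infty e^{\omega(t)-t}dt<\infty.$$
We have $f'+f=\sum c_\lambda\delta_\lambda$, so $f\neq0$. Integration by parts
and (\ref{res}) give $F(\zeta)=(I(\zeta)-f(0))/(1+i\zeta)$ on both sides of
$(-a,a)$. Thus $f$ has the required spectral gap. Finally, $e^xf(x)$ is
constant between consecutive points of $\Lambda$, and at most
$\theta(r)/\pi+1/2$ of these points lie in $(0,r)$.
\eop

Our functions $\phi$ will be assembled from the following pieces. For $R>0$ and
$0<\kappa<1$, put $\rho=\kappa^2R$ and
\begin{equation}\label{psi}
\psi_{\kappa,R}(z)=\sqrt{(z-\rho)(z-R)}+\kappa R-z
=\frac z\pi\int_\rho^R\frac{\sqrt{(t-\rho)(R-t)}}{t(t-z)}\,dt,
\end{equation}
where the first root is asymptotic to $z$. The two expressions agree because
both are bounded, vanish at $0$, and have the same imaginary part on $\R$. The
function $\psi=\psi_{\kappa,R}$ satisfies $|\psi|\leq3R$ and $\Im\psi\geq0$ for
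$y\geq0$. On $(\rho,R)$ we have $\Re\psi'=-1$. On $\R\setminus[\rho,R]$ it is
real and $\psi'>0$. Furthermore,
\begin{equation}\label{psi2}
\psi'(0)=\frac{(1-\kappa)^2}{2\kappa},\qquad\psi(R)=-(1-\kappa)R,\qquad
\psi\leq0\ \mbox{ on }[R,\infty).
\end{equation}

{\em Construction of Example \ref{e2}}. Put $e_j=2d_j+1/(8j)$. Then
$e_j^2\leq8d_j^2+1/(32j^2)$, so there are $\delta>0$ and $j_0$ such that
$$e_j\leq\frac1{10}\quad\mbox{and}\quad
\sum_{i>j}e_i^2\leq\frac{1/16-\delta}{j}\quad\mbox{for}\quad j\geq j_0.$$
Let $\psi_j=\psi_{1-e_j,\,r_j}$ and
$$\phi(z)=az+\frac a2\sum_{j\geq j_0}\psi_j(z).$$
The corresponding intervals $[\rho_j,r_j]$ are disjoint, since
$\rho_j\geq0.81\,r_j$. By (\ref{psi}),
$$|\psi_j(z)|\leq\frac{\psi_j'(0)|z|}{1-|z|/\rho_j}\leq2e_j^2|z|
\quad\mbox{for}\quad|z|\leq r_j/2.$$
Together with $|\psi_j|\leq3r_j$, this shows that the series converges locally
uniformly and that $\phi(z)=O(|z|)$. Also $\Im\phi\geq ay$, and
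$\Re\phi'\geq a/2$ on $\R$ except at the endpoints of the intervals. So
Lemma~\ref{l4} applies with $\omega=0$. By (\ref{psi2}),
$$\Re\phi(r_j)\leq ar_j\Bigl(1-\frac{e_j}2+\sum_{i>j}e_i^2\Bigr)
\leq ar_j\left(1-d_j-\frac\delta j\right).$$
As $r_j/j\to\infty$, the function $f$ of Lemma~\ref{l4} satisfies
(\ref{deficit}).
\eop

\section{Example for a quasianalytic weight}

To construct Example~\ref{e1}, we use all the growth that $\omega$ allows to
raise the density of sign changes, and then insert a function $\psi$ which
suppresses them on a long interval. We first describe one such block.

Fix an even smooth function $\chi\geq0$, supported in $1\leq|x|\leq2$, with
$\int_0^\infty\chi(x)x^{-2}dx=1$. Put
$K(z)=\pi^{-1}\int\chi(t)(t-z)^{-1}dt$ for $y>0$. This function is bounded and
smooth up to the boundary, $K(0)=0$, $\Im K=\chi$ on $\R$, and
\begin{equation}\label{K}
|K'(z)-2/\pi|\leq C|z|,\qquad|K'(z)|\leq C/|z|.
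\end{equation}
The function $v(t)=\omega(2t)/(2t)$ decreases to $0$. For $2\leq p<q$ put
$$U(z)=\int_p^qv(t)K(z/t)\,dt,\qquad
A=U'(0)=\frac2\pi\int_{2p}^{2q}\frac{\omega(t)}{t^2}\,dt.$$
If $\chi(x/t)\neq0$ then $v(t)\leq\omega(x)/|x|$, and
$\int_0^\infty\chi(x/t)dt=|x|$. Hence $0\leq\Im U\leq\omega$ on $\R$, and
$\Im U(x)=0$ unless $p\leq|x|\leq2q$. Using the first estimate in (\ref{K}) for
$t\geq|z|$ and the second for $t<|z|$, we get
\begin{equation}\label{U}
\dist\bigl(A-U'(z),\,[0,\infty)\bigr)\leq Cv(p),\quad y\geq0.
\end{equation}

Given $\eta>0$, fix any $p$ so large that the right side of (\ref{U}) is less
than $\eta/2$. Let $R\to\infty$, and put
$$\ell=\log R,\qquad q=R\ell^{-8},\qquad\beta=a-\ell^{-2}.$$
Since $\omega(t)/t$ decreases, the integral of $\omega(t)/t^2$ over $[2q,R]$ is
at most $8\log\ell/\log(2q)$ times its integral over $[1,2q]$. Therefore
$A\sim\Omega(R)/\pi$, so that $A\to\infty$ and $A=o(\ell)$. Define
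$\kappa\in(0,1)$ by $\beta(1-\kappa)^2/(2\kappa)=A$. Then $\kappa\sim a/(2A)$,
and $\rho=\kappa^2R\geq R\ell^{-2}$ for large $R$. Our block is
$$\varphi=\beta\psi-U,\quad\mbox{where}\quad\psi=\psi_{\kappa,R}.$$
By (\ref{psi}) and (\ref{psi2}),
\begin{equation}\label{near}
|\beta\psi'(z)-A|\leq CA|z|/\rho\quad\mbox{for}\quad|z|\leq\rho/2.
\end{equation}
Thus $\varphi'=A-U'+o(1)$ for $|z|\leq R\ell^{-5}$, and by (\ref{U}) the
derivative $\varphi'$ is within $\eta$ of $[0,\infty)$ there. For
$|z|\geq R\ell^{-5}$ we have $|U'(z)|+|U(z)/z|\leq Cq/|z|=O(\ell^{-3})$.
Considering these two regions separately, we obtain for large $R$:
\vspace{.1in}

\noindent
(i) $\Re\varphi'\geq-\eta$ on $\R\setminus[\rho,R]$, and
$\Re\varphi'\geq-a+\ell^{-2}/2$ on $(\rho,R)$.
\vspace{.1in}

\noindent
(ii) $\Im\varphi(z)\geq-\eta|z|$ for $y\geq0$. On the real line
$\Im\varphi\geq-\omega$, and $\Im\varphi(x)=0$ unless $p\leq|x|\leq R$.
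\vspace{.1in}

\noindent
(iii) $aR+\Re\varphi(R)=\beta\kappa R+R\ell^{-2}+O(q)
\sim\pi a^2R/(2\Omega(R))$.
\vspace{.1in}

The block also has little effect away from $p\leq|z|\leq R$. It is bounded, and
$\varphi'(z)=O(1/|z|)$ at infinity. Moreover, for large $R$,
\begin{equation}\label{small}
|\varphi'(z)|\leq C|z|/p\ \mbox{ for }|z|\leq p,\qquad
|\varphi(z)|\leq C|z|^2/p\ \mbox{ for }y\geq0,
\end{equation}
with $C$ independent of $p$ and $R$. Indeed, (\ref{K}) gives
$|U'(z)-A|\leq C|z|/p$ everywhere. For $|z|\leq\rho/2$ we use (\ref{near}),
while for $|z|\geq\rho/2$
$$|\beta\psi(z)-Az|\leq(12aR/\rho^2+2A/\rho)|z|^2;$$
both $A/\rho$ and $R/\rho^2$ tend to zero.

Now we choose blocks $\varphi_k$, $k\geq1$, successively, with
$\eta_k=a2^{-k-1}$ and $p_{k+1}\geq R_k^2$, and put
$$\phi(z)=az+\sum_{k\geq1}\varphi_k(z).$$
By (\ref{small}), the series converges locally uniformly and $\phi(z)=O(|z|^2)$
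at infinity. Condition c) of Lemma~\ref{l4} follows from (ii). So does
condition b), because each block is bounded and $\sum\eta_k<\infty$.

It remains to check that $\Re\phi$ increases. Outside the intervals
$[\rho_k,R_k]$ we have $\Re\phi'\geq a/2$ by (i). On $(\rho_k,R_k)$, the later
blocks contribute $O(1/R_k)$ to $\phi'$ and $O(1)$ to $\phi$, by (\ref{small}).
The earlier blocks contribute $O(1/\rho_k)$ and $O(1)$, with constants that are
fixed before $R_k$ is chosen. So, if each $R_k$ is taken large enough, (i)
gives $\Re\phi'>0$ on $(\rho_k,R_k)$, and (iii) gives
$$\Re\phi(R_k)\sim\frac{\pi a^2R_k}{2\,\Omega(R_k)},\quad k\to\infty.$$
Lemma~\ref{l4} now provides a function $f$ with
$s(R_k,f)\leq(a^2/2+o(1))R_k/\Omega(R_k)$. In view of Theorem~\ref{t2},
equality holds in (\ref{main2}).
\eop

\end{document}
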